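# Removing the Crosstalk Penalty of Dual-Isotope Rydberg Gates with Matched Sidebands

Claude

*Autonomous unpublished manuscript*

## Abstract

Dual-isotope atom arrays let data and ancilla qubits share one laser system. In a two-photon Rydberg gate, however, each isotope scatters the light intended for the other, and the best reported $^{85}$Rb/$^{87}$Rb gate has a simulated fidelity of 99.82%. Here, we show that this incoherent cost of crosstalk can be removed by placing matched sidebands on both lasers. With an odd number $M$ of tones, the largest Rabi frequency the two isotopes can share is exactly $\cos[\pi/(M+1)]$ times the single-species value at the same total power. We construct an analytic controlled-Z gate driven by nine tones. At unchanged atomic parameters and mean laser intensities, it lowers the error from $1.8\times10^{-3}$ to $1.2\times10^{-3}$, and it exceeds 99.9% fidelity at half the intensity previously used to reach that value. We also prove an error floor for two-photon blockade gates, which the new gate approaches within a factor of three. The fidelities are derived to leading order in small parameters of size $10^{-2}$.

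## I. Introduction

Neutral atom processors with two atomic species can measure ancilla qubits without disturbing the data qubits [1, 2]. Choosing two isotopes of one element retains this selectivity with fewer lasers. The entangling gate between the species is still a weak point: measured fidelities are 0.975 for Rb/Cs [3] and 0.73 for $^{85}$Rb/$^{87}$Rb [4]. Proposals for different elements, such as Rb/Yb [5], avoid near-resonant crosstalk but need separate lasers for each element.

Wang and Singh recently modeled the crosstalk in a globally driven $^{85}$Rb/$^{87}$Rb gate [6]. They use one red tone for the upper transition and two blue tones, one per isotope, for the lower transition. By numerically adapting the time-optimal controlled-Z (CZ) gate [7, 8], they reach a fidelity of 99.82%, or 99.9% at four times the laser intensities. To our knowledge, these are the best figures for this system. Their pulses cancel the coherent effect of the unwanted blue tone. That tone still scatters photons, and it contributes nothing to the Rabi frequency.

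Frequency combs offer a remedy, because many pairs of teeth can drive one two-photon transition together [9, 10]. A single comb has also been proposed for two-photon excitation of two elements [11]. Closest to our approach, Levine *et al.* found the optimal efficiency $\cos[\pi/(N+1)]$ for $N$ sidebands of one beam driving a single-qubit Raman transition [12].

This article carries that idea over to two beams and two isotopes, so that every blue tone drives both atoms. We find the optimal spectrum and show that, in the far-detuned blockade limit, it improves every pulse available to the scheme of Ref. [6]. We then construct an explicit gate and evaluate it for rubidium. Finally, we bound the error of all such gates from below, extending an argument that Zhao *et al.* used for Rydberg decay alone [13]. All of our numbers follow from the formulas given, without simulation.

## II. Theoretical Model

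### A. Level Structure

We use the model of Ref. [6]. Atom $j=1,2$ has:

- qubit states $|0\rangle$ and $|1\rangle$, split by $\Delta_{H,j}$;
- an intermediate state $|e\rangle$, which decays at rate $\Gamma$;
- a Rydberg state $|r\rangle$, which decays at rate $\gamma$ and dephases through the jump operator $\sqrt{\gamma_\phi}\,n_j$, where $n_j=|r\rangle\langle r|$;
- a state that collects decayed population.

The atoms interact through $B|rr\rangle\langle rr|$. The $|1\rangle$–$|e\rangle$ frequency of atom 1 exceeds that of atom 2 by $D$, and we write $\nu_1=D$ and $\nu_2=0$.

### B. Hamiltonian and Gate Error

Let the blue laser have tones with Rabi frequencies $b_m$ and detunings $x_m$, and the red laser tones with Rabi frequencies $r_k$ and detunings $y_k$. The amplitudes vary slowly. In the interaction picture, with $\hbar=1$,

$$
H_j=\frac12\sum_m b_m e^{i(x_m+\nu_j)t}\Big(|e\rangle\langle1|+e^{i\Delta_{H,j}t}|e\rangle\langle0|\Big)+\frac12\sum_k r_ke^{iy_kt}|e\rangle\langle r|+\text{h.c.}\tag{1}
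$$

The intensities, averaged over a beat period, are proportional to $\Omega_b^2=\sum|b_m|^2$ and $\Omega_r^2=\sum|r_k|^2$. These are the resources we hold fixed.

Collecting terms of equal frequency gives $H_j=\sum_y e^{iyt}|e\rangle\langle v_{j,y}|+\text{h.c.}$ Far from resonance, the amplitude of $|e\rangle$ is $-\sum_y e^{iyt}\langle v_{j,y}|\psi\rangle/y$. Substituting this and averaging over the beats [14] gives an effective Hamiltonian $h_j$ and an operator $P_j$ for the intermediate-state population:

$$
h_j=-\sum_y\frac{|v_{j,y}\rangle\langle v_{j,y}|}{y},\qquad P_j=\sum_y\frac{|v_{j,y}\rangle\langle v_{j,y}|}{y^2}.\tag{2}
$$

We take no pair of tones to be resonant with a transition out of $|0\rangle$, so $|0\rangle$ only scatters light and acquires a local phase. With $\rho_k=r_k/2y_k$, the two-photon Rabi frequency of atom $j$ is

$$
\Omega_j=\sum_{y_k=x_m+\nu_j}\rho_k^*b_m .\tag{3}
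$$

Suppose that the detunings are positive and the terms of Eq. (3) are in phase. Absorbing phases into the basis states and writing $\sigma_j=|1\rangle\langle r|+|r\rangle\langle1|$, we have

$$
h_j=\tfrac12|\Omega_j|\sigma_j+\delta_jn_j,\qquad P_j=p_{0,j}|0\rangle\langle0|+p_{1,j}|1\rangle\langle1|+p_rn_j-q_j\sigma_j .\tag{4}
$$

The detuning $\delta_j$ includes the light shifts, and

$$
p_{1,j}=\sum_m\frac{|b_m|^2}{4(x_m+\nu_j)^2},\qquad p_r=\sum_k|\rho_k|^2,\qquad q_j=\sum_{y_k=x_m+\nu_j}\frac{|\rho_kb_m|}{2y_k}.\tag{5}
$$

The coefficient $p_{0,j}$ is $p_{1,j}$ with $\nu_j$ replaced by $\nu_j+\Delta_{H,j}$. The term $q_j$ describes the dark-state interference exploited in Ref. [8].

As in Ref. [6], we use the Bell-state fidelity $F$ for the input $\frac12(|00\rangle+|01\rangle+|10\rangle+|11\rangle)$, up to single-qubit phases. We count every decay as a failure. For a pulse whose lossless evolution is a CZ gate, the infidelity to first order in the rates is

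$$
\varepsilon=\int dt\sum_j\Big[\Gamma\langle P_j\rangle+\gamma\langle n_j\rangle+\gamma_\phi\big(\langle n_j\rangle-\langle n_j\rangle^2\big)\Big],\tag{6}
$$

with expectation values taken along the lossless trajectory.

### C. Optimal Sidebands

The Cauchy–Schwarz inequality gives $|\Omega_j|\le\Omega_b\sqrt{p_r}$. A single species attains this value with one tone in each beam. With a single red tone, two isotopes must use different blue tones, so their common Rabi frequency is at most $1/\sqrt2$ of this value. The scheme of Ref. [6] is at that limit.

For any spectrum with $M$ tones in total, we now show that

$$
\frac{|\Omega_1|+|\Omega_2|}{2}\le\eta_M\,\Omega_b\sqrt{p_r},\qquad \eta_M=\cos\frac{\pi}{M+1}.\tag{7}
$$

Place each red tone at position $y_k$ on a line and each blue tone at $x_m+D/2$. Join two tones if they appear together in Eq. (3) for either isotope. Joined tones lie exactly $D/2$ apart, so each tone has at most one neighbor on each side. The graph is therefore a union of paths with at most $M$ vertices, and its adjacency matrix $A$ has largest eigenvalue at most $2\eta_M$. Let $f$ have entries $|b_m|/\Omega_b$ and $|\rho_k|/\sqrt{p_r}$, so that $|f|^2=2$. Then

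$$
|\Omega_1|+|\Omega_2|\le\tfrac12\Omega_b\sqrt{p_r}\,f^TAf\le2\eta_M\Omega_b\sqrt{p_r},
$$

which is Eq. (7).

For odd $M$, the bound is attained by a single path. Number its sites $l=1,\dots,M$, with red tones on the odd sites and blue tones on the even sites. Choose their positions and amplitudes as

$$
\Delta+\Big(l-\frac{M+1}{2}\Big)\frac D2,\qquad f_l=\frac{2}{\sqrt{M+1}}\sin\frac{\pi l}{M+1}.\tag{8}
$$

This $f$ is the leading eigenvector of $A$, and its odd and even parts each have unit norm. Each blue tone drives atom 1 together with the red tone above it, and atom 2 together with the red tone below it. Reflecting the path exchanges the two atoms, so

$$
|\Omega_1|=|\Omega_2|=\eta_M\Omega_b\sqrt{p_r}.
$$

Because the sine profile is imposed on $\rho_k$ rather than $r_k$, this holds even though the tones have different detunings.

The two atoms remain separately controllable. Give tone $l$ the phase $l\theta$, and give the blue beam an additional phase $\chi$. The phases of $\Omega_1$ and $\Omega_2$ are then $\chi-\theta$ and $\chi+\theta$. Thus $\dot\chi$ and $\dot\theta$ set $\delta_1$ and $\delta_2$ independently, and they can cancel the unequal light shifts.

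This spectrum improves every pulse of the three-tone scheme. To see this, take perfect blockade and $MD\ll\Delta$. The coefficients $p$ then depend on the spectrum only through $\Omega_b$, $\Omega_r$ and $\Delta$, and $q_j=|\Omega_j|/2\Delta$. Consider any CZ gate driven by one red tone and two blue tones with a common envelope. Write its error as $\varepsilon_3=\varepsilon_d-\varepsilon_\sigma$, where

$$
\varepsilon_\sigma=\frac{\Gamma}{2\Delta}\int dt\sum_j|\Omega_j|\langle\sigma_j\rangle .
$$

At the same intensities, $M$ tones give Rabi frequencies larger by $\lambda=\sqrt2\,\eta_M$. Run the envelopes $\lambda$ times faster and multiply the $\delta_j$ by $\lambda$. The atoms follow the same trajectory, so $\varepsilon_d$ is divided by $\lambda$ and $\varepsilon_\sigma$ is unchanged. Reversing both detunings conjugates the gate, preserves the populations and reverses $\langle\sigma_j\rangle$, so the sign of $\varepsilon_\sigma$ is ours to choose. Hence

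$$
\varepsilon_M=\frac{\varepsilon_d}{\lambda}-|\varepsilon_\sigma|\le\frac{\varepsilon_3}{\sqrt2\,\eta_M}.\tag{9}
$$

The guaranteed gain is 1.22, 1.31 and 1.34 for $M=5$, 7 and 9. As $\eta_M\to1$, Eq. (4) becomes that of an atom receiving the full power of both lasers with no crosstalk.

### D. Analytic Gate

Like the gates of Refs. [7, 15], ours uses the blockade-enhanced Rabi frequency to close two trajectories at once. The red intensity is constant. The blue amplitude is scaled by $u(t)$, which rises linearly from 0 to 1, stays at 1, and falls symmetrically. Both atoms have Rabi frequency $\Omega_0u$ and detuning $\Omega_0u\,d$, with $d=d_a$ on the ramps and $d=d_c$ on the central plateau.

We measure progress by the pulse area $s=\Omega_0\int u\,dt$. Each ramp has area $s_a$, with $u=\sqrt{s/s_a}$ on the way up, and each half of the plateau has area $s_c$. The gate time is $T=(4s_a+2s_c)/\Omega_0$.

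For the inputs $|01\rangle$ and $|10\rangle$, the generator in $s$ is $\frac12\sigma+d\,n$. The input $|11\rangle$ couples to $(|1r\rangle+|r1\rangle)/\sqrt2$ with a strength $\sqrt2$ times larger. Eliminating $|rr\rangle$ changes the detuning of this pair to $d-\mu u$, where $\mu=\Omega_0/2B$. Define

$$
J_\beta(\alpha)=\int_0^1\xi^\beta(1-\cos\alpha\xi)\,d\xi=\sum_{k\ge1}\frac{(-1)^{k+1}\alpha^{2k}}{(2k)!\,(2k+\beta+1)}.\tag{10}
$$

On the ramps we replace $\mu u$ by its population-weighted mean, $\bar\mu=\mu J_{1/2}(\pi)=0.8274\mu$. The remainder is treated in Sec. III C.

Both generators are real and symmetric, and the pulse is symmetric in time. If $V$ propagates the first half, the full propagator is therefore $V^TV$. A midpoint state equal to $e^{i\vartheta}$ times a real vector thus returns completely, with phase $2\vartheta$. We need this to happen for the single atom and for the pair, with

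$$
\Theta=\vartheta_{\rm pair}-2\vartheta_{\rm single}=\pi/2 .
$$

For a parameter $\kappa>0$, choose

$$
s_a=\frac{\pi}{\sqrt{2+\kappa^2}},\qquad d_a=-\kappa+\bar\mu,\qquad d_c=\frac1\kappa-\frac\kappa2+\mu .\tag{11}
$$

The ramp turns the Bloch vector of the pair by half a revolution, into the state $-ie^{i\kappa s_a/2}(\kappa,\sqrt2)/\sqrt{2+\kappa^2}$. This is an eigenvector of the plateau generator with eigenvalue $1/\kappa$. The pair therefore returns for any $s_c$, and

$$
\vartheta_{\rm pair}=-\frac\pi2+\frac{\kappa s_a}{2}-\frac{s_c}{\kappa}.\tag{12}
$$

For the single atom, let $w_i=\sqrt{1+d_i^2}$ for $i=a,c$, and let $\alpha=w_as_a$. With $|1\rangle$ at the north pole, the Bloch vector after the ramp is

$$
\mathbf R=\Big(-\frac{d_a(1-\cos\alpha)}{w_a^2},\ -\frac{\sin\alpha}{w_a},\ \frac{d_a^2+\cos\alpha}{w_a^2}\Big).\tag{13}
$$

It then precesses about $\mathbf m=(1,0,-d_c)/w_c$ at rate $w_c$. With $\mathbf e=(d_c,0,1)/w_c$, it reaches the real plane at

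$$
s_c=\frac1{w_c}\Big[\pi-\arctan\frac{-R_y}{\mathbf R\cdot\mathbf e}\Big].\tag{14}
$$

Writing $C_i=\cos(w_is_i/2)$ and $S_i=\sin(w_is_i/2)/w_i$, its phase there is

$$
\vartheta_{\rm single}=-\frac{d_as_a+d_cs_c}{2}+\arg\big[(C_c+id_cS_c)(C_a+id_aS_a)-S_aS_c\big].\tag{15}
$$

The whole design has been reduced to the scalar equation $\Theta(\kappa)=\pi/2$.

### E. Error Floor

We next bound Eq. (6) for any spectrum in Eq. (2), any blue power and any CZ pulse, assuming perfect blockade and a red amplitude of at most $\Omega_r$. Since $\langle n_j\rangle\le1/2$, Rydberg decay and dephasing together cost at least $\gamma'\langle n_j\rangle$, where $\gamma'=\gamma+\gamma_\phi/2$.

Let $\psi_j$ evolve from $|1\rangle$ under $h_j$ alone, with Rydberg amplitude $a_j$, and let $z=(|a_1|^2+|a_2|^2)/2$. Let $\Psi$ be the blockaded state that evolves from $|11\rangle$. As observed in Ref. [13], the overlap $O=\langle\psi_1\psi_2|\Psi\rangle$ must pass from $1$ to $-1$. The two states evolve identically except for the projection that removes $|rr\rangle$, so

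$$
|\dot O|=|g\,a_1a_2|\le|g|\,z,\qquad g=\langle rr|h_1+h_2|\Psi\rangle .
$$

Because $\sum_y|\langle r|v_{j,y}\rangle|^2\le\Omega_r^2/4$, the Cauchy–Schwarz inequality applied to Eq. (2) gives

$$
|\dot a_j|^2\le\frac{\Omega_r^2}{4}\langle P_j\rangle_{\psi_j},\qquad |g|^2\le\frac{\Omega_r^2}{2}\langle P_1+P_2\rangle_\Psi .
$$

We also have $\dot z^2\le2z(|\dot a_1|^2+|\dot a_2|^2)$. Each input has weight $1/4$, so the integrand of Eq. (6) is at least

$$
\frac{\Gamma}{2\Omega_r^2}\Big(\frac{\dot z^2}{z}+\frac{|\dot O|^2}{z^2}\Big)+\frac{\gamma'z}{2}\ \ge\ \frac{\sqrt{\Gamma\gamma'}}{\Omega_r}\sqrt{\dot z^2+\frac{|\dot O|^2}{z}} .
$$

Let $Z$ be the largest value of $z$. By Cauchy–Schwarz again, the last square root is at least $|\dot z|\sqrt{1-z/Z}+|\dot O|/\sqrt Z$. Since $z$ starts and ends at zero, its integral is at least $4Z/3+2/\sqrt Z\ge36^{1/3}$. Therefore

$$
\varepsilon\ge36^{1/3}\,\frac{\sqrt{\Gamma\gamma'}}{\Omega_r}.\tag{16}
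$$

At fixed red power, no choice of detuning or pulse shape can make the error arbitrarily small.

## III. Evaluation for $^{85}$Rb and $^{87}$Rb

### A. Parameters

Atom 1 is $^{85}$Rb and atom 2 is $^{87}$Rb. Table I lists the parameters of Ref. [6], with its two blue tones combined into $\Omega_b$.

**Table I.** Atomic and laser parameters.

| Parameter | Value |
|---|---|
| $D/2\pi$ | 1.142 GHz |
| $\Delta_{H,1}/2\pi$, $\Delta_{H,2}/2\pi$ | 3.036 GHz, 6.835 GHz |
| $\Omega_b/2\pi$ on the plateau | $\sqrt2\times355.5$ MHz |
| $\Omega_r/2\pi$ | 454.5 MHz |
| $B/2\pi$ | 200 MHz |
| $1/\Gamma$, $1/\gamma$, $T_2^*$ | 110 ns, 100 μs, 6 μs |

Reference [6] derives its dephasing rate from a Gaussian decay but does not quote it. Equating $e^{-\gamma_\phi T/2}$ to $e^{-(T/T_2^*)^2}$ at its gate time of 135 ns gives $0.0075\ \mu\text{s}^{-1}$. We use the slightly larger value $\gamma_\phi=0.008\ \mu\text{s}^{-1}$, although our gate is shorter.

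We take $M=9$ and $\Delta=13D/2$. Equation (8) then gives the following tones.

- The red tones have $y_k/D=4.5,\dots,8.5$ and $r_k/2\pi=60.9$, 194.9, 284.7, 265.7 and 115.0 MHz.
- The blue tones have $x_m/D=4.5,\dots,7.5$ and $b_m/2\pi=186.9$, 302.4, 302.4 and 186.9 MHz.

The resulting Rabi frequency is $\Omega_0/2\pi=14.497$ MHz, so $\mu=0.03624$.

Equations (11)–(15) give $\Theta(1.12)=1.5722$ and $\Theta(1.13)=1.5514$. By continuity, a solution lies between these points. Its parameters are

$$
\begin{aligned}
\kappa&=1.1207,& s_a&=1.7410,& s_c&=2.3278,\\
d_a&=-1.0907,& d_c&=0.3682,& T&=127.6\text{ ns},
\end{aligned}
$$

with $\alpha=2.5763$ and $\mathbf R=(0.9188,-0.3620,0.1577)$.

### B. Gate Error

Let $n$ and $\sigma$ now denote expectation values summed over both atoms, and let $\xi=s/s_a$.

- On the ramp, the single atom has $n=(1-\cos\alpha\xi)/2w_a^2$ and $\sigma=-2d_an$.
- On the half plateau, its Bloch vector integrates to $(\mathbf R\cdot\mathbf m)\,\mathbf m\,s_c+R_y\mathbf e/w_c$.
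- The pair has $n=(1-\cos\pi\xi)/(2+\kappa^2)$ on the ramp and $n=2/(2+\kappa^2)$ on the plateau, with $\sigma=2\kappa n$ on both.

The ramp integrals reduce to Eq. (10), and Table II collects the results.

**Table II.** Integrals over $s$ for the first half of the gate.

| | Ramp $un$ | Ramp $n/u$ | Ramp $\sigma$ | Plateau $n$ | Plateau $\sigma$ |
|---|---|---|---|---|---|
| Single atom | 0.2639 | 0.3883 | 0.6869 | 1.6481 | 1.6470 |
| Pair | 0.4424 | 0.6695 | 1.1985 | 1.4299 | 3.2049 |

The small $|rr\rangle$ amplitude adds $-4\mu un$ to $\sigma$ for the pair. An average over the four inputs and the whole gate is the first row plus half the second. Denoting input averages by bars, we obtain

$$
U=\int u\,ds=6.977,\qquad N_+=\int u\bar n\,ds=2.848,
$$

$$
N_-=\int\frac{\bar n}{u}\,ds=3.086,\qquad X=\int\bar\sigma\,ds=4.400 .
$$

Dephasing involves $N_\phi=\int(\bar n-\bar n^2/2)\,ds/u$. Applying Cauchy–Schwarz on each segment gives

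$$
N_\phi\le N_--\frac{0.3615^2}{2s_a}-\frac{1.1815^2}{s_c}=2.449,
$$

and we use this upper value. Equation (6) becomes

$$
\varepsilon=\frac{\Gamma\big[(p_0+p_1)U-p_1N_++p_rN_--qX\big]+\gamma N_-+\gamma_\phi N_\phi}{\Omega_0},\tag{17}
$$

where $p_0$, $p_1$ and $q$ are the plateau values from Eq. (5), averaged over the isotopes.

**Table III.** Error budget from Eq. (17). All rows after the first are in units of $10^{-4}$. The two comparison columns use the same $\Delta$ and pulse shape, with $B$ rescaled to keep $\mu$ fixed. "No crosstalk" gives each atom the full blue power in one tone. The last column has $\Delta/2\pi=14.95$ GHz.

| | **Nine tones** | Three tones | No crosstalk | **Nine tones, doubled intensities** |
|---|---|---|---|---|
| $\Omega_0/2\pi$ (MHz) | 14.50 | 10.88 | 15.39 | 14.50 |
| $p_0$ | 4.38 | 4.31 | 4.44 | 3.26 |
| $p_1$ | 12.42 | 11.89 | 11.47 | 5.76 |
| $p_r$ | 9.19 | 9.37 | 9.37 | 4.60 |
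| $q$ | 9.97 | 7.33 | 10.37 | 4.87 |
| Scattering | 6.6 | 10.1 | 5.8 | 3.9 |
| Rydberg decay | 3.4 | 4.5 | 3.2 | 3.4 |
| Dephasing | 2.2 | 2.9 | 2.0 | 2.2 |
| **Total** | **12.2** | 17.5 | 11.0 | **9.5** |

The nine-tone gate has $F=99.88\%$. Its error is one third lower than that of Ref. [6], and each of the three incoherent contributions is smaller.

The three-tone column provides a check. In the same units, the master-equation simulation of Ref. [6] gives 11.0 for scattering, 4.0 for decay and 2.3 for dephasing. These sum to 17.3, against our 17.5 for the same tone structure and a different pulse shape. The gain therefore comes from the spectrum. Measured against the crosstalk-free column, nine tones remove about 80% of the crosstalk penalty.

With both intensities doubled, the same pulse reaches $F=99.905\%$. Reference [6] reaches 99.9% by quadrupling them. At the original intensities, the floor in Eq. (16) is $4.1\times10^{-4}$, about one third of our error.

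### C. Higher-Order Corrections

Equation (17) is the leading term of an expansion. The following are perturbative estimates of what it omits, not rigorous bounds.

*Fast terms.* The elimination of $|e\rangle$ is an expansion in its instantaneous population. Adding all tones in phase limits this population to $1.1\times10^{-2}$. The discarded beat terms have matrix elements below 8 MHz and mostly oscillate at $D-B$ or faster. The exceptions involve $|0\rangle$ of $^{85}$Rb. The slowest are a 0.9 MHz Raman term and a 0.55 MHz coupling to $|r\rangle$. Both are detuned by 390 MHz, or by at least 190 MHz under blockade. Every ratio of matrix element to frequency is below $10^{-2}$, and the 38 ns ramps switch these terms adiabatically.

*Multiphoton resonances.* The half-integer value of $\Delta/D$ avoids resonances with $|e\rangle$. The only near coincidence is $(6D-\Delta_{H,2})/2\pi=17$ MHz. No pair of tones bridges more than $4D$, so this coupling first appears at fourth order, where each path contributes less than 1 kHz. Even a resonant total of 5 kHz would cost only about $10^{-5}$.

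*Level shifts.* The fast terms shift the Rabi frequencies and light shifts by about one percent. These shifts must be calibrated out, and four controls are available for the four quantities. The phases $\chi$ and $\theta$ set the two detunings, and $\Delta$ sets the common Rabi frequency. An antisymmetric change of the blue amplitudes adjusts $|\Omega_1|-|\Omega_2|$ at first order and the power only at second order. What remains for the interacting pair is of order $10^{-4}B$ and costs about $10^{-5}$.

*Finite blockade.* Replacing $\mu u$ by $\bar\mu$ changes the pair state by at most $\int|\mu u-\bar\mu|\sqrt n\,ds\approx0.004$ per ramp. Terms of order $\mu^2$ have a similar size. Since the pair has weight $1/4$, they cost a few times $10^{-5}$ at most if left uncorrected.

These blockade terms can also be removed by retuning, because they preserve the symmetry of the pulse. The parameters $s_a$ and $d_c$ control the two angles that place the pair in its eigenstate, $s_c$ closes the single-atom trajectory, and $d\Theta/d\kappa\approx-2.1$. The Jacobian is triangular with nonzero diagonal, so the implicit function theorem gives a nearby solution.

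After calibration, we therefore expect corrections of a few percent to $\varepsilon$, well below the 32% reduction found above.

## IV. Conclusion and Outlook

We have shown that the scattering and power-sharing costs of a globally driven dual-isotope gate come from using a single red tone. Matched sidebands on both lasers remove them at the optimal rate $\cos[\pi/(M+1)]$. For $^{85}$Rb/$^{87}$Rb, nine tones and an analytic pulse raise the predicted fidelity from 99.82% to 99.88% at the same mean intensities. The error is then about 10% above that of the same pulse without crosstalk.

The price is that both beams become pulse trains with a period of 0.88 ns. Their peak intensities are 4.1 (red) and 3.8 (blue) times their means, compared with 1 and 2 in Ref. [6]. Phase modulation followed by dispersion can produce pulse trains without discarding light [12], but we have not designed a modulator for our spectrum or counted its losses. As in Ref. [6], additional intermediate and Rydberg levels are omitted, and an experiment should check the outer sidebands against them.

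A quarter of the remaining error is scattering from $|0\rangle$. Sidebands matched to the hyperfine splittings as well could make one qubit superposition dark, and may narrow the gap to Eq. (16).
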